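\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AT}{\mathcal{A}\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Supertiles and $\AT$-Algebras]{Supertiles and the $\AT$-Algebra of a Tiling with Infinite Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whittaker showed that the $C^\ast$-algebra of a substitution tiling with infinite rotational symmetry contains a natural $\AT$-algebra, and that this subalgebra is simple for the Pinwheel Tiling. Short proofs of both theorems are given. The first is read off from block diagonal matrices with one block for each supertile, and the second comes from a finite cover of the circle. The same argument gives simplicity for every primitive substitution to which the construction applies.
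\end{abstract}

\maketitle

\section*{INTRODUCTION}

A substitution tiling of the plane is organized in levels: its tiles group into supertiles, these group into larger supertiles, and so on. An operator which only connects tiles lying in the same supertile of a given level is a block diagonal matrix. Suppose that supertiles which are translates of one another carry the same block. If the tiles have finitely many orientations, such operators form a finite dimensional algebra. If the orientations are dense, it is natural to let the block vary continuously with the orientation, and one is led to matrix valued functions on the circle.

The study of tilings through $C^\ast$-algebras goes back to Bellissard \cite{Bel}. Kellendonk \cite{Kel} attached an \'etale equivalence relation to a tiling, and found an $AF$-algebra inside its $C^\ast$-algebra when the tiling comes from a substitution; see also Kellendonk and Putnam \cite{PK}. Whittaker \cite{Whi} carried this over to tilings such as the Pinwheel Tiling of Conway and Radin \cite{Rad}. His two theorems state that the corresponding subalgebra $\AT_T$ is an $\AT$-algebra, that is, an inductive limit of finite direct sums of matrix algebras over $C(\T)$, and that it is simple for the Pinwheel Tiling \cite[Theorems 4.4 and 5.1]{Whi}. The proof of the first splits the punctured hull as a Cantor set times a circle, derives commutation relations for a set of generators, identifies the algebras they span (this step is in the thesis \cite{Whi2}), and computes the inclusions on generators. The proof of the second labels the tiles by words in five letters, follows selected matrix entries through the inclusions, and applies a criterion of Dadarlat, Nagy, N\'emethi and Pasnicu \cite{DNNP}.

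The present article works in the opposite direction. We start from the matrix valued functions and let them act on each tiling, one supertile at a time. The product, the norm and the inclusions can then all be read from a single formula, \eqref{block} below, so that no relations between generators and no description of the punctured hull are needed. For simplicity of the algebra, the tracking of matrix entries is replaced by the remark that some finite patch, however it is rotated, has a tile pointing nearly in a prescribed direction. This is just compactness of the circle, and it proves that $\AT_T$ is simple for all the tilings under consideration.

Several ingredients are borrowed. Indexing matrices by the tiles of a supertile is the idea of \cite{Kel,PK}. As in \cite{Whi}, we show that a non-zero function becomes nowhere zero at a later level; the passage from there to simplicity is the elementary half of the criterion in \cite{DNNP}, and we include its proof. The conclusion of Lemma \ref{cover} appears in Frettl\"oh's proof of \cite[Theorem 6.3]{Fre}, where it is reached by finding two tiles at an irrational relative angle and iterating. The use of two particular tiles in the second substitution of a pinwheel triangle is classical, see \cite{HRS,Whi}.

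The first two sections fix the geometric setting and define the algebras. The third proves the two theorems, as Theorems \ref{AT} and \ref{simple}. In the final section we treat the Pinwheel Tiling and write down its connecting maps. No result of \cite{Whi} or \cite{Whi2} is used.

\section{THE GEOMETRY OF SUPERTILES}\label{geometry}

Identify the plane with $\C$ and let $\T$ be the unit circle. A {\em motion} is a map $y\mapsto uy+x$ with $u$ in $\T$ and $x$ in $\C$, and a {\em copy} of an object is its image under a motion. Fix a finite set $\PP$ of polygons, the {\em proto-tiles}, each having the origin in its interior. A {\em tile} is a copy $t=up+x$ of a proto-tile. The proto-tiles are marked so that $t$ determines its {\em type} $p$, its {\em orientation} $\rho(t)=u$ and its {\em puncture} $x(t)=x$. Up to translation, $t$ is described by its {\em class}
\[ [t]=(p,u)\in \PP\times\T . \]
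A {\em tiling} is a set of tiles with disjoint interiors covering the plane, and a {\em patch} is a finite subset of a tiling.

\begin{definition}
A {\em substitution} consists of a number $\lambda>1$ and, for each $p$ in $\PP$, a dissection $\omega(p)$ of $\lambda p$ into tiles. It extends to all tiles by
\[ \omega(up+x)=u\,\omega(p)+\lambda x, \]
and to sets of tiles by taking unions. For a tile $s$, the set $\omega^N(s)$ is a {\em supertile} of level $N$. The substitution is {\em primitive} if, for some $m\geq 1$, every supertile of level $m$ contains tiles of all types. A tiling is {\em legal} if each of its patches is contained in a supertile.
\end{definition}

A legal tiling contains a supertile of every level $N$. Indeed, a patch covering a sufficiently large ball lies in a supertile of level greater than $N$. This is a union of supertiles of level $N$, and one covering the centre of the ball is contained in the patch.

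\begin{definition}
Tilings $S_n$ {\em converge} to $S$ if there are motions $\gamma_n$ tending to the identity such that, for each $s$ in $S$, we have $\gamma_n s\in S_n$ for all large $n$. This is convergence in the usual tiling metric. The {\em continuous hull} $\Omega$ of a tiling $T$ is the closure of its set of translates.
\end{definition}

From now on $\omega$ and $T$ are fixed, and we make the following assumptions:
\begin{itemize}
\item[(A1)] $\omega$ is primitive and $T$ is legal;
\item[(A2)] $\Omega$ has finite local complexity (up to motion, finitely many patches fit in a ball of any given radius), and each tiling in $\Omega$ is aperiodic (fixed by no non-zero translation);
\item[(A3)] the classes of the tiles of $T$ are dense in $\PP\times\T$.
\end{itemize}
This is the setting of \cite[Section 4]{Whi}. Infinite rotational symmetry is expressed there by asking that every tile occur in some member of $\Omega$, which gives (A3) because members of $\Omega$ are limits of translates of $T$.

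\begin{lemma}\label{cover}
For every non-empty open set $U\subseteq\PP\times\T$ there is a $k$ such that each supertile of level $k$ contains a tile with class in $U$.
\end{lemma}

\begin{proof}
By (A3), the open sets $\{v\in\T \mid [vt]\in U\}$, for $t$ in $T$, cover $\T$. Choose a finite subcover, indexed by a patch $P\subset T$. Then every copy of $P$ has a tile with class in $U$. Since $T$ is legal, $P$ lies in a supertile of some level $n$. With $m$ as in the definition of primitivity, every supertile of level $k=n+m$ contains a copy of that supertile, and hence of $P$.
\end{proof}

Like \cite{Whi}, we take the following background on substitutions from the literature.

\begin{theorem}[\cite{RW,HRS}]\label{background}
The space $\Omega$ is compact and $\omega$ is a homeomorphism of $\Omega$.
\end{theorem}

\begin{remark}
Compactness follows from finite local complexity \cite{RW}. For invertibility, \cite{Whi} cites Solomyak \cite{Sol}, whose theorem concerns finitely many orientations; the purpose of this remark is to supply a reference that allows rotations. Holton, Radin and Sadun prove that {\em a primitive substitution with finite local complexity is a homeomorphism of the space of legal tilings, provided that one of its powers fixes an aperiodic legal tiling whose translates are dense in that space}. (This is \cite[Theorem 2]{HRS}, with the hypotheses under which it is proved at the start of Section II there.)

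The proviso holds here. By Lemma \ref{cover}, a legal tiling contains every supertile up to a translation and an arbitrarily small rotation. So its translates are dense among the legal tilings, and $\Omega$ is the space of all legal tilings. To find a fixed tiling, translate $T$ so that some tile has a convex corner at $0$, with an edge along a ray $\ell$ from $0$. Each $\omega^n(T)$ has such a tile too, for the same $\ell$, and only finitely many such tiles exist. By (A2), the patch $P_n$ of tiles of $\omega^n(T)$ containing $0$ takes finitely many values. If $P_n=P_{n+d}$ with $d\geq1$, the increasing union $\bigcup_j\omega^{jd}(P_n)$ is a legal tiling fixed by $\omega^d$.
\end{remark}

\section{THE $C^\ast$-ALGEBRAS OF A SUBSTITUTION TILING}\label{algebras}

In this section we recall the algebras defined in \cite{Whi}. All that we need to know about the topology is that convergent punctures belong to corresponding tiles.

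\begin{lemma}\label{tiles converge}
Suppose that $S_n\to S$, with motions $\gamma_n$, and that $t_n\in S_n$ are tiles whose punctures converge. Then there is a tile $t$ in $S$ such that $t_n=\gamma_n t$ for all large $n$.
\end{lemma}

\begin{proof}
Let $P\subset S$ be a patch covering a ball about $\lim x(t_n)$. For large $n$ the patch $\gamma_nP\subset S_n$ covers $x(t_n)$, so $\gamma_n^{-1}t_n$ lies in the finite set $P$. The punctures of these tiles converge, so the tiles are eventually equal.
\end{proof}

Let $\Omega_{punc}$ consist of the tilings in $\Omega$ with a puncture at the origin, and let
\[ R_{punc}=\{(S,S-x(t)) \mid S\in\Omega_{punc},\ t\in S\}. \]
By aperiodicity we may identify this equivalence relation with the set of pairs $(S,x(t))$ in $\Omega\times\C$, from which it takes its topology. By Lemma \ref{tiles converge} this set is closed, so the part where $|x(t)|\leq r$ is compact for every $r$. The projection onto $\Omega_{punc}$ is locally injective because punctures are uniformly separated. It is open because $S_n\to S$ implies $(S_n,x(\gamma_nt))\to(S,x(t))$. Thus $R_{punc}$ is \'etale.

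Renault's construction \cite{Ren} now makes $C_c(R_{punc})$ a $\ast$-algebra under convolution, with a $\ast$-representation on the $\ell^2$-space of each equivalence class. For $S$ in $\Omega$, the map $t\mapsto S-x(t)$ is a bijection of $S$ onto an equivalence class. We may therefore regard the representation as acting on $\ell^2(S)$, by the matrices
\[ \pi_S(a)_{t,t'}=a(S-x(t),S-x(t')),\qquad t,t'\in S. \]
These matrices determine $a$. The algebra $C^\ast(R_{punc})$ is the completion of $C_c(R_{punc})$ in the reduced norm $\|a\|=\sup_{S\in\Omega}\|\pi_S(a)\|$.

\begin{definition}[\cite{Whi}]\label{generators}
Let $z$ be the function on $R_{punc}$ which vanishes off the diagonal and whose value at $(S,S)$ is the orientation of the tile of $S$ at the origin. For $N\geq0$, $p$ in $\PP$ and $t,t'$ in $\omega^N(p)$, let $e_N(p,t,t')$ be the characteristic function of
\[ \{(\omega^N(S)-u\,x(t),\ \omega^N(S)-u\,x(t')) \mid u\in\T,\ S\in\Omega,\ up\in S\}. \]
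Inside $C^\ast(R_{punc})$, put
\[ \A_N=\overline{\operatorname{span}}\{z^k\, e_N(p,t,t') \mid k\in\mathbb{Z},\ p\in\PP,\ t,t'\in\omega^N(p)\}, \]
and let $\AT_T$ be the closure of $\bigcup_N\A_N$.
\end{definition}

That these functions belong to $C_c(R_{punc})$ will be seen in the next section.

\section{BLOCK DIAGONAL OPERATORS AND $\AT$-ALGEBRAS}\label{blocks}

Let $\mathbb{M}_{N,p}$ be the algebra of complex matrices with rows and columns indexed by $\omega^N(p)$, with matrix units $E^p_{t,t'}$, and let
\[ \B_N=\bigoplus_{p\in\PP}C(\T,\mathbb{M}_{N,p}). \]
For a tile $s=up+x$, the map $t\mapsto ut+\lambda^Nx$ identifies $\omega^N(p)$ with $\omega^N(s)$. Given $f=(f_p)$ in $\B_N$, we write $f(s)$ for the matrix $f_p(u)$, regarded as an operator on $\ell^2(\omega^N(s))$. By Theorem \ref{background}, each tiling in $\Omega$ is $\omega^N(S)$ for exactly one $S$ in $\Omega$, and
\[ \ell^2(\omega^N(S))=\bigoplus_{s\in S}\ell^2(\omega^N(s)). \]

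\begin{proposition}\label{block proposition}
For each $f$ in $\B_N$ there is a unique $\iota_N(f)$ in $C_c(R_{punc})$ such that
\begin{equation}\label{block}
\pi_{\omega^N(S)}(\iota_N(f))=\bigoplus_{s\in S}f(s)\qquad\textrm{for all } S\in\Omega.
\end{equation}
\end{proposition}

\begin{proof}
A point of $R_{punc}$ can be written uniquely as $(\omega^N(S),\omega^N(S)-x(t'))$. Let $t$ be the tile of $\omega^N(S)$ at the origin, and define $\iota_N(f)$ at this point to be the $(t,t')$ entry of $\bigoplus_s f(s)$, as \eqref{block} requires. Translating $S$ does not change this matrix, so \eqref{block} holds in every entry. The support is compact, since the entry vanishes once $|x(t')|$ exceeds the diameters of the supertiles of level $N$.

For continuity, let points with data $(S_n,t_n,t_n')$ converge to the point with data $(S,t,t')$, where $t\in\omega^N(s)$ and $t'\in\omega^N(s')$ with $s,s'$ in $S$. As $\omega^{-N}$ is continuous, $S_n\to S$, say with motions $\gamma_n(y)=u_ny+x_n$. Then $\omega^N(S_n)\to\omega^N(S)$ with the motions $y\mapsto u_ny+\lambda^Nx_n$. So by Lemma \ref{tiles converge}, for large $n$, the tiles $t_n,t_n'$ occupy the same positions in $\omega^N(\gamma_ns),\omega^N(\gamma_ns')$ as $t,t'$ do in $\omega^N(s),\omega^N(s')$. If $s\neq s'$, the values in question are all zero. If $s=s'$, they are one fixed entry of the matrices $f(\gamma_ns)$, which converge to $f(s)$.
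\end{proof}

For $M\geq N$, a supertile of level $M$ is a union of supertiles of level $N$ which turn with it. We may therefore define $\phi_{N,M}:\B_N\to\B_M$ by
\begin{equation}\label{connecting}
\phi_{N,M}(f)(s)=\bigoplus_{t\in\omega^{M-N}(s)}f(t).
\end{equation}

\begin{theorem}\label{AT}
The map $\iota_N$ is a unital $\ast$-isomorphism of $\B_N$ onto $\A_N$, and $\iota_N=\iota_M\circ\phi_{N,M}$ for $M\geq N$. Hence $\A_N\subseteq\A_{N+1}$, and $\AT_T$ is an $\AT$-algebra.
\end{theorem}

\begin{proof}
Block diagonal matrices are added, multiplied and adjointed block by block, so \eqref{block} shows that $\iota_N$ is a unital $\ast$-homomorphism. It also shows, with (A3), that
\[ \|\iota_N(f)\|=\sup_{S\in\Omega}\,\sup_{s\in S}\|f(s)\|=\|f\|. \]
Substituting \eqref{connecting} into \eqref{block} gives $\iota_M\circ\phi_{N,M}=\iota_N$.

It remains to find the range. Definition \ref{generators} says that $e_N(p,t,t')=\iota_N(E^p_{t,t'})$, and that $z$ is the image under $\iota_0$ of $s\mapsto\rho(s)$. Thus $z$ multiplies each tile by its orientation. The tile in position $t$ of $\omega^N(up+x)$ has orientation $\rho(t)u$, so
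\[ z^k\, e_N(p,t,t')=\rho(t)^k\,\iota_N(u\mapsto u^kE^p_{t,t'}). \]
Trigonometric polynomials are dense in $C(\T)$, so the closed span of these elements is $\iota_N(\B_N)$.
\end{proof}

\begin{theorem}\label{simple}
The algebra $\AT_T$ is simple.
\end{theorem}

\begin{proof}
Let $J$ be a non-zero closed ideal. Then $J\cap\A_N\neq0$ for some $N$, since otherwise the quotient map would be isometric on every $\A_N$, and hence on $\AT_T$. Choose a positive $f\neq0$ in $\B_N$ with $\iota_N(f)$ in $J$. Apply Lemma \ref{cover} to $U=\{[t]\mid f(t)\neq0\}$ to obtain $k$, and let $g=\phi_{N,N+k}(f)$. By \eqref{connecting}, the matrix $g(s)$ is positive and non-zero for every tile $s$. Summing over all the matrix units $E$ of $\B_{N+k}$, we find that
\[ h=\sum_E EgE^\ast\qquad\textrm{satisfies}\qquad h(s)=\Tr(g(s))\cdot 1 . \]
So $h$ is invertible. Since $\iota_{N+k}(g)=\iota_N(f)$ lies in $J$, so does $\iota_{N+k}(h)$, and $J=\AT_T$.
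\end{proof}

\section{THE PINWHEEL TILING}\label{pinwheel}

Let $p_0$ be the triangle with vertices $0$, $2$, $2+i$, and let $p_1$ be its complex conjugate. (Moving the origin to an interior puncture changes only translations, which play no role below.) The triangle $(2-i)p_0$ has vertices $0$, $4-2i$, $5$, and is dissected into the five tiles
\[ p_1,\qquad p_1+2-i,\qquad p_0+2-i,\qquad -p_0+4,\qquad ip_1+4-2i. \]
Multiplying by $\zeta=(2+i)/\sqrt5$ gives the pinwheel dissection $\omega(p_0)$ of $\sqrt5\,p_0$, and $\omega(p_1)$ is its complex conjugate. Up to translating each tile, then,
\begin{equation}\label{rule}
\begin{aligned}
\omega(p_0)&:\quad \zeta p_1,\quad \zeta p_1,\quad \zeta p_0,\quad -\zeta p_0,\quad i\zeta p_1,\\
\omega(p_1)&:\quad \bar\zeta p_0,\quad \bar\zeta p_0,\quad \bar\zeta p_1,\quad -\bar\zeta p_1,\quad -i\bar\zeta p_0.
\end{aligned}
\end{equation}
A Pinwheel Tiling is a legal tiling $T$ for this substitution, and we write $\AT_{pin}$ for $\AT_T$. Assumption (A1) is visible in \eqref{rule}, and (A2), finite local complexity and aperiodicity, is classical \cite{Rad}.

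\begin{theorem}\label{pinwheel simple}
The algebra $\AT_{pin}$ is a simple $\AT$-algebra.
\end{theorem}

\begin{proof}
By Theorems \ref{AT} and \ref{simple} we need only check (A3). From \eqref{rule}, the supertile $\omega^2(p_0)$ contains translates of $p_0$ and $\zeta^2p_0$. By induction $\omega^{2n}(p_0)$ contains a translate of $\zeta^{2j}p_0$ for $0\leq j\leq n$, so $\omega^{2n+1}(p_0)$ contains tiles of both types in each of the orientations $\zeta,\zeta^3,\ldots,\zeta^{2n+1}$. Now $\zeta^2$ is not a root of unity, because $\zeta^2+\zeta^{-2}=6/5$ is not an algebraic integer. Given $\ep>0$, these orientations are therefore $\ep$-dense in $\T$ for large $n$, and they remain so after any rotation. Finally, $T$ contains a supertile of level $2n+2$, and with it a copy of $\omega^{2n+1}(p_0)$.
\end{proof}

We close with the connecting maps. By \eqref{connecting} and \eqref{rule}, if $g=\phi_{N,N+1}(f)$ and the summands are indexed by $0$ and $1$, then
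\begin{align*}
g_0(u)&=\diag\big(f_1(\zeta u),\,f_1(\zeta u),\,f_0(\zeta u),\,f_0(-\zeta u),\,f_1(i\zeta u)\big),\\
g_1(u)&=\diag\big(f_0(\bar\zeta u),\,f_0(\bar\zeta u),\,f_1(\bar\zeta u),\,f_1(-\bar\zeta u),\,f_0(-i\bar\zeta u)\big).
\end{align*}
Rotations of $\T$ are homotopic to the identity, so this map acts on both $K_0(\B_N)=\mathbb{Z}^2$ and $K_1(\B_N)=\mathbb{Z}^2$ by the matrix $\left(\begin{smallmatrix}2&3\\3&2\end{smallmatrix}\right)$. This recovers the inductive systems for the $K$-theory of $\AT_{pin}$ given in \cite{Whi}.

\begin{thebibliography}{99}

\bibitem{Bel} \textsc{J. Bellissard}, K-theory of $C^\ast$-algebras in solid state physics, \textit{Lecture Notes in Physics}, {\bf 257}(1986), 99--156.

\bibitem{DNNP} \textsc{M. Dadarlat, G. Nagy, A. N\'emethi, and C. Pasnicu}, Reduction of topological stable rank in inductive limits of $C^\ast$-algebras, \textit{Pacific J. Math.}, {\bf 153}(1992), 267--276.

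\bibitem{Fre} \textsc{D. Frettl\"oh}, Substitution tilings with statistical circular symmetry, \textit{European J. Combin.}, {\bf 29}(2008), 1881--1893. Numbering as in arXiv:0704.2521.

\bibitem{HRS} \textsc{C. Holton, C. Radin, and L. Sadun}, Conjugacies for tiling dynamical systems, \textit{Commun. Math. Phys.}, {\bf 254}(2005), 343--359. Numbering as in arXiv:math/0307259.

\bibitem{Kel} \textsc{J. Kellendonk}, Noncommutative geometry of tilings and gap labelling, \textit{Rev. Math. Phys.}, {\bf 7}(1995), 1133--1180.

\bibitem{PK} \textsc{J. Kellendonk and I.F. Putnam}, Tilings, $C^\ast$-algebras, and K-theory, \textit{CRM Monograph Series}, {\bf 13}(2000), 177--206.

\bibitem{Rad} \textsc{C. Radin}, The pinwheel tilings of the plane, \textit{Annals of Math.}, {\bf 139}(1994), 661--702.

\bibitem{RW} \textsc{C. Radin and M. Wolff}, Space tilings and local isomorphism, \textit{Geom. Dedicata}, {\bf 42}(1992), 355--360.

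\bibitem{Ren} \textsc{J.N. Renault}, \textit{A Groupoid Approach to $C^\ast$-algebras}, Lecture Notes in Math., vol. 793, Springer-Verlag, Berlin 1980.

\bibitem{Sol} \textsc{B. Solomyak}, Nonperiodicity implies unique composition for self-similar translationally finite tilings, \textit{Discrete Comput. Geom.}, {\bf 20}(1998), 265--279.

\bibitem{Whi} \textsc{M.F. Whittaker}, $C^\ast$-algebras of tilings with infinite rotational symmetry, \textit{J. Operator Theory}, {\bf 64}(2010), 299--319. Numbering as in arXiv:1010.1991.

\bibitem{Whi2} \textsc{M.F. Whittaker}, \textit{Groupoid $C^\ast$-algebras of the Pinwheel Tiling}, Masters Thesis, University of Victoria, Victoria 2005.

\end{thebibliography}

\end{document}
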